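# Reflection trees of polyhedra as boundaries of Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterated doubling of a compact polyhedron $X$ along the links of densely many points produces a metric compactum ${\cal X}^r(X)$, *the reflection tree of polyhedra $X$*. We prove that it is the boundary of every hyperbolic right angled Coxeter group whose nerve is a triangulation of $X$ with 3-convex intrinsic skeleta. For graphs this is a theorem of Świątkowski. Every compact polyhedron of dimension at most 3, whatever its singularities, has such triangulations. Its reflection tree is therefore the Gromov boundary of infinitely many groups.

## 1. Introduction.

In [Tr-gr] Świątkowski proves that if the nerve of a right angled Coxeter group is a sufficiently subdivided graph, then the boundary of the group is an explicit space depending only on the underlying topological graph. Hoda and Świątkowski [HS] have since characterized the 1-ended hyperbolic groups whose boundaries are trees of graphs. For nerves of higher dimension, the descriptions known to us concern particular families. These include closed manifolds [Fi], [Tr-mfld], spheres with holes [Sierp], and the Moore spaces which lead to Pontryagin surfaces [Dr]; see [DLMR] for a recent account. Identifying boundaries with trees of more general polyhedra is proposed in the introduction to [Tr-metr].

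In this paper we extend the theorem of [Tr-gr] from graphs to polyhedra with arbitrary singularities. The resulting spaces ${\cal X}^r(X)$ are described in Section 2. They depend only on the PL type of $X$, and for graphs they are the spaces of [Tr-gr].

The statement needs three notions. The *rank* ${\rm rk}\,x$ (or intrinsic dimension) of a point $x$ of a polyhedron $X$ is the largest $k$ such that the link of $x$ is a $k$-fold suspension. The *intrinsic skeleton* $X^k=\{x:{\rm rk}\,x\le k\}$ is a subcomplex of every PL triangulation of $X$. A subcomplex $K$ of a flag complex is *3-convex* if it is full and, for each vertex outside $K$, its neighbours in $K$ are pairwise adjacent.

We write $(W_L,S_L)$ for the right angled Coxeter system with nerve $L$. The group $W_L$ is word-hyperbolic exactly when $L$ has no empty square ([D], Theorem 12.2.1).

**1.1 Theorem (Main Theorem).** *Let $L$ be a flag PL triangulation, without empty squares, of a compact polyhedron $X$. Suppose that every intrinsic skeleton of $X$ is 3-convex in $L$. Then $\partial_\infty(W_L,S_L)\cong{\cal X}^r(X)$.*

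**1.2 Corollary.** *For every compact polyhedron $X$ of dimension 1, 2 or 3, the space ${\cal X}^r(X)$ is the Gromov boundary of infinitely many right angled hyperbolic Coxeter groups. It is also the limit set of a convex cocompact reflection group of some real hyperbolic space.*

**Remarks.**

(1) For a graph, $X^0$ is the set of essential vertices. Its 3-convexity means that each essential non-loop edge consists of at least three edges of $L$. Thus in dimension 1 we recover exactly the hyperbolic case of Theorem 1.1 of [Tr-gr]. The full statement (Theorem 7.12 there) is deduced in that paper from this case, by splitting the graph into blocks.

(2) Fullness of the skeleta would not suffice. If $L$ is the cone on a pentagon, the boundary of $W_L$ is a circle, while the reflection tree of a disk has infinitely generated first Čech cohomology.

(3) Our proof uses hyperbolicity, so it does not recover the non-hyperbolic cases of [Fi], [Tr-mfld] and [Sierp]. The assumptions also force $\dim X\le4$, since the link of a vertex of top rank is a flag sphere without empty squares (see [JS]).

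The paper is organized as follows. Section 2 defines the spaces ${\cal X}^r(X)$, and Section 3 gives a criterion for recognizing them among inverse limits. Section 4 collects properties of the Coxeter-Davis complex. In Section 5 we construct maps between frontiers of neighbourhoods of its finite subcomplexes. Section 6 deduces the results above from two lemmas, which are proved in Sections 7 and 8.

The definition of ${\cal X}^r(X)$ and the overall plan follow [Tr-gr], and 3-convexity is used for related purposes there and in [Sierp]. In place of geodesic projections we use maps which respect walls. They come from the handle cancellation familiar from regular neighbourhood theory [RS], [Ak], and are improved by a shrinking argument in the manner of Bing (see [Dav]). The recognition criterion rests on an approximate back-and-forth argument, as in [Br] and [BK].

## 2. Reflection trees of polyhedra ${\cal X}^r(X)$.

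Homeomorphisms, embeddings and isotopies of polyhedra are PL throughout. We freely use uniqueness of collars and of regular neighbourhoods [RS]. A *star* of a point is a regular neighbourhood $B$ of it. It is a cone on its frontier $\partial B$, which is bicollared.

We also use two standard properties of rank [Ar], [Ak]. Multiplication by ${\bf R}$ raises all ranks by one. The *stratum* $X^k\setminus X^{k-1}$ is a $k$-manifold, along which $X$ is locally the product of ${\bf R}^k$ and a cone.

**2.1 Lemma.** *Let $z$ be a point of a compact polyhedron $\Lambda$. Suppose that, in the open cone on $\Lambda$, the ray through $z$ has the same rank as the apex. Then $\Lambda$ is a suspension with $z$ as a pole. In particular, the closure of the complement of a star $B$ of $z$ is a cone on $\partial B$.*

**Proof:** Let $r\ge1$ be the common rank. Then $\Lambda\cong S^{r-1}*\Lambda_0$, and the points of rank $r$ in the cone form the cone on $S^{r-1}$. Hence $z\in S^{r-1}$, and a homeomorphism of this sphere moves $z$ to a pole. The last assertion follows from uniqueness of regular neighbourhoods. ∎

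Fix a compact polyhedron $X$ of dimension $d$, and a countable set $D\subset X$ which is dense in every stratum.

*Blow-ups.* For $x\in X$ choose a star $B$ of $x$, and put $X^\#(x)=X\setminus{\rm int}\,B$ and $P_x=\partial B$. Choose a *blow-down* map $X^\#(x)\to X$ which sends $P_x$ to $x$, maps the rest homeomorphically onto $X\setminus\{x\}$, and is the identity outside a slightly larger star. For a finite set $I\subset X$, let $X^\#(I)$ be the result of performing all these modifications, i.e. the fibre product over $X$ of the spaces $X^\#(x)$, $x\in I$.

*The spaces $X_F$.* Let $F$ be a finite tree with edges labelled by points of $X$, so that edges with a common vertex have distinct labels. For each vertex $t$ take a copy of $X^\#(I_t)$, where $I_t$ is the set of labels at $t$. For each edge, with label $x$, glue the two corresponding copies of $P_x$ by the identity. We call the resulting polyhedron $X_F$ a *reflection sum*. For a subtree $F\subset F'$, blowing down and collapsing the additional copies gives a map $X_{F'}\to X_F$.

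**2.2 Definition.** Let $T$ be the labelled tree in which the edges at every vertex are labelled bijectively by $D$. The *reflection tree of polyhedra* ${\cal X}^r(X)$ is the inverse limit of the spaces $X_F$ over all finite subtrees $F\subset T$.

Proposition 3.7 shows that this space is independent of the choices. If $X$ is a point, both spaces in Theorem 1.1 are empty, and we exclude this case from now on.

## 3. Inverse sequences of $X$-polyhedra and pinches.

*Charts and their types.*

A *flip* at a point of a polyhedron is the germ of the map $(t,z)\mapsto(-t,z)$, for some identification of a neighbourhood with an open subset of a product ${\bf R}\times C$ which places the point in $0\times C$. Flips exist exactly at points of positive rank. Let ${\cal G}_0$ be the set of germs of homeomorphisms $X\to X$.

**3.1 Lemma.** *The composition of two flips at a point $x\in X$ belongs to ${\cal G}_0$.*

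**Proof:** Each flip acts on a star of the form $[-1,1]\times C$. After conjugating one of them by a homeomorphism equal to the identity near $x$, we may assume that they act on the same star $B$.

On $\partial B$ each flip is the reflection of a suspension structure. Its poles lie in the sphere formed by the points of least rank in $\partial B$. This sphere is connected or consists of the two poles. Hence an isotopy of $\partial B$ takes a pole of the first structure to a pole of the second and, by uniqueness of regular neighbourhoods, a hemisphere to a hemisphere.

After this conjugation, the composition of the two reflections fixes the equator pointwise and preserves both hemispheres, which are cones. By the Alexander trick, the original composition is isotopic to the identity on $\partial B$. It therefore extends over an exterior collar of $B$, and then by the identity to $X$. ∎

Any PL germ conjugates flips to flips. So the elements of ${\cal G}_0$, together with their compositions with a single flip, form a groupoid $\cal G$.

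**3.2 Definition.** An *$X$-polyhedron* is a compact polyhedron $Y$ with a maximal atlas of open embeddings into $X$, called *charts*, all of whose transition germs lie in $\cal G$. An *isomorphism* is a homeomorphism respecting the atlases. A *type* at $y\in Y$ is a germ of a chart at $y$, up to composition with elements of ${\cal G}_0$.

**3.3 Lemma.**

(1) *Suppose that $y,y'$ are joined by a path in a stratum of $Y$. Then an automorphism supported arbitrarily near this path, called a slide, takes $y$ to $y'$. If it is supported in the domain of a chart $c$, it takes the type of $c$ at $y$ to the type of $c$ at $y'$.*

(2) *Let $c,c'$ be open embeddings of a polyhedron $V$ in $X$. The set of points at which their transition germ lies in $\cal G$ is a union of components of strata of $V$. In particular, a homeomorphism which respects atlases at one point of each component of each stratum is an isomorphism.*

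**Proof:** A point can be moved to any nearby point of its stratum by a homeomorphism $\kappa$ with small support. If this support is a compact subset of the domain of an open embedding $c$ into $X$, then $c\kappa c^{-1}$ extends by the identity to $X$. Composing such maps along a path gives (1). Applying the same observation to both $c$ and $c'$ shows that the condition in (2) is locally constant along strata. ∎

By (2), all germs of a flip near its mirror lie in $\cal G$. Composition with a flip thus takes each type to a type, which we call *opposite* to it. By Lemma 3.1, any two types at a point are equal or opposite, and there is only one type at a point of rank 0. For graphs, opposite types account for the violated gluings of [Tr-gr], Section 4.

*Pinches.*

Let $\gamma$ be an isomorphism from a neighbourhood of $y\in Y$ onto an open subset of an $X$-polyhedron $Z$, and let $B$ be a star of $y$ in its domain. Put
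$$Y\#_\gamma Z=(Y\setminus{\rm int}\,B)\cup_\gamma(Z\setminus{\rm int}\,\gamma B).$$
A bicollar of the *neck* $\partial B$ in this sum embeds both in $Y$ and in $Z$. The two embeddings differ by $\gamma$ and by the reflection of the bicollar. Hence the two atlases combine to an atlas on the sum. Moreover, for a chart $c$ of $Z$ defined near $\gamma B$,
$$\hbox{sliding across the neck turns the type of }c\gamma\hbox{ into the type opposite to that of }c.\tag{$*$}$$
In particular, reflection sums are $X$-polyhedra. Away from the necks they have *tautological* charts, given by the blow-downs of the individual copies.

**3.4 Definition.** Let $Z$ be isomorphic to a reflection sum. A *pinch* at $y$ with *summand* $Z$ is a map $Y\#_\gamma Z\to Y$ which collapses $Z\setminus{\rm int}\,\gamma B$ to $y$ and is a blow-down on $Y\setminus{\rm int}\,B$. We allow the source to be replaced by an isomorphic one. The pinch is *elementary* if $Z=X$, and its *type* is then that of $\gamma$.

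A *morphism* is a composition $f$ of isomorphisms and pinches. It is an isomorphism over the complement of a finite set $\Pi(f)$, consisting of the images of the pinch points. Given morphisms $f,g$ with a common target, we say that $f$ *$\epsilon$-dominates* $g$ if $gh$ is $\epsilon$-close to $f$ for some morphism $h$.

We record three properties of pinches.

(p1) Two pinches with the same point, summand and germ $\gamma$ differ, up to an arbitrarily small error, by an isomorphism of their sources. Indeed, the pinches identify their sources over the complement of a small star of $y$, and this identification extends by uniqueness of collars. In this sense an elementary pinch is determined by its point and type.

(p2) Every pinch is, up to an arbitrarily small error, a composition of elementary ones. To see this, slide $\gamma(y)$ off the necks of $Z\cong X_F$ and root $F$ at the copy containing it. Collapse the copies one at a time, starting from the leaves. The last pinch has the type of $c\gamma$, where the chart $c$ depends only on $Z$ and $\gamma(y)$.

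(p3) Let $f$ be a morphism and $e$ an elementary pinch with the same target, at a point outside $\Pi(f)$. Performing both modifications gives $fe_1=ef_1$, where $f_1$ is a morphism and $e_1$ is an elementary pinch, the *pullback* of $e$.

**3.5 Lemma.** *Let $f:Y_1\to Y$ be a morphism, $e:Y'\to Y$ an elementary pinch, and $\epsilon>0$. Then there is $e_1:Y_1'\to Y_1$, an elementary pinch or the identity, such that $fe_1$ $\epsilon$-dominates $e$.*

**Proof:** By (p2) and induction, we may assume that $f$ is an elementary pinch. If the two pinch points differ, use (p3). If they coincide and have positive rank, first separate them by a small slide. If they coincide and have rank 0, the types agree, and by (p1) we may take the identity for $e_1$. ∎

**3.6 Definition.** An inverse sequence of $X$-polyhedra and morphisms $f_{n,m}:Y_m\to Y_n$, with $Y_0=X$, is *saturated* if for every $n$, every elementary pinch $e$ with target $Y_n$ and every $\epsilon>0$, some $f_{n,m}$ $\epsilon$-dominates $e$.

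**3.7 Proposition.** *The limit of any saturated sequence is homeomorphic to ${\cal X}^r(X)$.*

**Proof:**

**Step 1.** In a saturated sequence, every morphism with target $Y_n$ is $\epsilon$-dominated by some $f_{n,m}$. By (p2) we may argue by induction on the number of elementary pinches. Write $\approx$ for equality up to errors which are chosen successively, as small as needed. Suppose that $gh\approx f_{n,m}$, and let $e$ be an elementary pinch onto the source of $g$. Lemma 3.5 gives $eh'\approx he_1$, and saturation gives $e_1h''\approx f_{m,m'}$. Thus $geh'h''\approx f_{n,m'}$.

**Step 2.** Any two saturated sequences $(Y_n)$, $(Z_m)$ have homeomorphic limits. Start with the identity $u_0:Z_0\to Y_0$ and apply Step 1 alternately to the two sequences. This gives morphisms
$$u_i:Z_{m_i}\to Y_{n_i},\qquad v_i:Y_{n_{i+1}}\to Z_{m_i}$$
such that $u_iv_i$ and $v_iu_{i+1}$ are close to bonding maps. Choose each error so small that it stays below $2^{-i}$ after applying any of the finitely many compositions of bonding maps and previously chosen maps.

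For a thread $(y_n)$, the images of $v_i(y_{n_{i+1}})$ in a fixed $Z_m$ then converge as $i\to\infty$, uniformly in the thread. This defines a continuous map between the limits. The maps $u_i$ similarly define its inverse.

**Step 3.** If finite subtrees $F_n$ exhaust $T$, starting with a vertex, then $(X_{F_n})$ is saturated. Consider an elementary pinch $e$ at $y\in X_{F_n}$. After a small slide, $y$ is an unused point of $D$ in one of the copies of $X$. (For rank 0 this is automatic.) Add the corresponding edge to $F_n$. If $e$ has the tautological type, we are done by (p1).

Otherwise $y$ has positive rank. Slide the point of $e$ slightly off $y$, and pull $e$ back to the enlarged sum. Then slide its point across the new neck, to a point of $D$ in the new copy. By $(*)$ its type becomes tautological, so it is realized by adding one more edge. The slides take place over an arbitrarily small neighbourhood of $y$, so the error is arbitrarily small. ∎

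## 4. The Coxeter-Davis complex of the system $(W_L,S_L)$.

From now on $L$ is as in Theorem 1.1. Let $\Sigma$ be the Coxeter-Davis complex [D]. It is a CAT(0) cube complex with vertex set $W_L$ and vertex links $L$. Its edges and walls (hyperplanes) are labelled by the vertices of $L$.

The *rank* of a wall or an edge is the rank in $X$ of its label. The rank of a cube is the largest rank of its edges, and vertices have rank $-1$. Since the skeleta are full, the rank of a cube of positive dimension equals that of the interior points of the corresponding simplex of $L$. Let $\Sigma^k$ be the union of the cubes of rank $\le k$. The *support* of a point is the smallest cube containing it.

Each wall $H$ has a carrier $H\times[0,1]$. Its second coordinate extends to a function $t_H:\Sigma\to[0,1]$, locally constant off the carrier, which we normalize by $t_H(1)=0$. These *coordinates* separate the points of $\Sigma$. The *sign* $\sigma_H\in\{-,0,+\}$ is the sign of $t_H-1/2$.

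We use the following standard facts on convex subcomplexes (see e.g. [HW]). Such a subcomplex $Q$ is obtained by fixing the coordinates of all walls outside the set ${\cal W}(Q)$ of walls crossing it. Each vertex $w$ has a *gate* in $Q$, which is the vertex of $Q$ with the same ${\cal W}(Q)$-coordinates as $w$. If convex subcomplexes $Q,C$ intersect, then:

- ${\cal W}(Q\cap C)={\cal W}(Q)\cap{\cal W}(C)$;
- the convex hull of $Q\cup C$ is crossed exactly by the walls in ${\cal W}(Q)\cup{\cal W}(C)$;
- the gate in $Q$ of a vertex of $C$ lies in $C$.

A *domain* is a finite convex subcomplex containing the vertex $1$. A wall *bounds* a domain $Q$ if it is dual to an edge with exactly one endpoint in $Q$. For a full subcomplex $A\subset L$, an *$A$-coset* is a translate of the convex subcomplex spanned by $W_A$.

Since $L$ has no empty squares, the simplicial star of each vertex of $L$ is 3-convex. Intersections of 3-convex subcomplexes are also 3-convex.

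**4.1 Lemma.** *Let $C$ be an $A$-coset, with $A$ 3-convex, and let $H$ be a wall not crossing $C$. Then at most $d+1$ walls cross both $C$ and the carrier of $H$.*

**Proof:** If the carrier misses $C$, replace $H$ by a wall which separates them and whose carrier meets $C$. All the walls in question cross this new wall. So we may assume that $H$ is dual to an edge at a vertex of $C$, with label $a\notin A$. The carrier then meets $C$ in an $(A\cap{\rm lk}\,a)$-coset, and this is a cube of dimension $\le d+1$. ∎

A *$k$-system* is a set $\rho$ consisting of one wall of rank $k$ and at most one wall of smaller rank crossing it. Its *components* are the connected components of the intersection of $\Sigma^k$ with the carriers of its walls. Each component $C$ is an $A$-coset, where $A$ is the intersection of $X^k$ with one or two vertex stars. In particular, $A$ is 3-convex and $C$ splits as $E\times[0,1]^\rho$. Distinct components lie in distinct components of $\Sigma^k$, so they are separated by a wall of rank $>k$.

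**4.2 Lemma.** *Let $Q$ be a domain, $\rho\subset{\cal W}(Q)$ a $k$-system, and $C$ a component of $\rho$ meeting $Q$. Any finite subcomplex of $C$ lies in a finite convex $C'\subset C$ with the following properties, where $Q'$ is the convex hull of $Q\cup C'$:*

(1) *$Q'\cap C=C'$, and every edge of $C$ with exactly one endpoint in $C'$ has rank $k$;*

(2) *$Q'\cup C''$ is convex for every convex $C''$ with $C'\subset C''\subset C$.*

**Proof:** Let $\Omega$ be the convex hull of $Q\cup C$, and let $x$ be a vertex of $\Omega\setminus C$. Some wall $H$ separates $x$ from $C$, and it must cross $Q$. Every wall separating $x$ from $Q$ crosses $C$. It also crosses $H$, because $x$, $Q$ and $C$ supply points in all four quadrants. By Lemma 4.1, $x$ is at distance $\le d+1$ from $Q$. Thus $\Omega\setminus C$ has finitely many vertices.

Take a finite convex $C_0\subset C$ containing the given subcomplex, $Q\cap C$, and the gates in $C$ of these finitely many vertices. Let $C'\supset C_0$ be obtained from $C$ by fixing the coordinates of those walls of rank $k$ which do not cross $C_0$.

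The labels of rank $<k$ in $A$ have a common neighbour of rank $k$, so they span a simplex. A geodesic edge path in $C'$ therefore has at most $d+1$ consecutive edges of rank $<k$. It also has boundedly many edges of rank $k$. Hence $C'$ is finite.

Property (1) follows from the construction and the facts above. Every cube of $\Omega$ not contained in $C$ lies in $Q'$, and the convex hull of $Q\cup C''$ meets $C$ in $C''$. This gives (2). ∎

## 5. Frontiers of subcomplexes and good morphisms.

*The $X$-polyhedra $Y(J)$.*

Let $\Sigma'$ be the subdivision of $\Sigma$ in which every coordinate interval is cut at $1/3$ and $2/3$. A cube of $\Sigma'$ is given the rank of the smallest cube of $\Sigma$ containing it. Put $\eta=1/10$.

The *handle* ${\bf h}(\beta)$ of a cube $\beta$ of $\Sigma'$ is defined by two conditions. The coordinates which vary on $\beta$ lie in the corresponding intervals, at distance $\ge\eta$ from their ends. The other coordinates are within $\eta$ of their values on $\beta$. Thus
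$${\bf h}(\beta)={\rm core}(\beta)\times{\rm cone}(\beta),$$
where the first factor is a cube and the second is a cone on the link of $\beta$. For a finite subcomplex $J\subset\Sigma'$, let $N(J)$ be the union of the handles of its cubes, and $Y(J)$ the frontier of $N(J)$. We identify $Y(\{1\})$ with $X$.

Near a point $y$ with support $e$, the space $Y(J)$ is the product of a PL hypersurface in ${\rm int}\,e$ and the cone on the link of $e$. The space $X$ has the same form near an interior point of the simplex corresponding to $e$. Hence the rank of $y$ in $Y(J)$ is that of $e$, and there are open embeddings into $X$ of the form $\varphi\times{\rm id}$.

Two such embeddings differ by $\psi\times{\rm id}$, where $\psi$ is a local homeomorphism of an open simplex. If $\psi$ preserves orientation, its germ is realized by a compactly supported isotopy of the open simplex. Damping this isotopy along the cone shows that the germ of $\psi\times{\rm id}$ is in ${\cal G}_0$. Otherwise the same holds after a flip. So these embeddings make $Y(J)$ an $X$-polyhedron.

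Elements of $W_L$ respect these atlases. So do *reparametrizations*, by which we mean maps applying to finitely many coordinates increasing PL homeomorphisms of $[0,1]$ equal to the identity near $0$ and $1$. If $J$ is a tree made of edges of $\Sigma$, then $Y(J)$ is isomorphic to the reflection sum over this labelled tree.

**5.1 Definition.** A morphism $f:Y(J')\to Y(J)$ is *$k$-good for a set of walls $\cal W$* if:

(g1) for $H\in\cal W$ we have $\sigma_H(f(y))\in\{\sigma_H(y),0\}$, and $\sigma_H(f(y))=\sigma_H(y)$ whenever $f(y)\notin\Pi(f)$;

(g2) each $p\in\Pi(f)$ has rank $\le k$, and every wall of $\cal W$ containing $p$ has rank smaller than ${\rm rk}\,p$.

These conditions are preserved by composition. They imply that $f$ maps points of $\Sigma^k$ into $\Sigma^k$.

*Flat collapses and prisms.*

Consider an elementary collapse in $\Sigma'$, from $J'=J\cup\{\alpha,\beta\}$ to $J$, where $\beta$ is a free facet of $\alpha$. We call it *flat* if ${\rm rk}\,\alpha={\rm rk}\,\beta$.

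**5.2 Lemma.** *A flat collapse induces an isomorphism $Y(J')\to Y(J)$ which is the identity on $Y(J')\cap Y(J)$ and maps the rest into ${\bf h}(\alpha)\cup{\bf h}(\beta)$. It preserves $\sigma_H$ unless $H$ meets $\alpha$ and misses $\beta$.*

**Proof:** Put $K={\rm core}(\beta)$ and $G_0={\rm cone}(\alpha)$. The union of the two handles is $K\times G$. Here $G$ is ${\rm cone}(\beta)$ with a cylinder $G_0\times[0,1]$ attached along $G_0\times1$, which is a star of the direction of $\alpha$ in the link of $\beta$. Let $A$ be the union of $\partial G_0\times[0,1]$ and the closure of the rest of this link. Then $Y(J')$ arises from $Y(J)$ by replacing
$$U_0=(\partial K\times G)\cup(K\times G_0\times0)\qquad\hbox{with}\qquad U_1=K\times A.$$
Both sets have frontier $U_0\cap U_1$.

By flatness and Lemma 2.1, $A$ is a cone on $\partial G_0$. Hence $G\cong G_0\times[0,1]$ relative to $G_0\times0$, with $A$ corresponding to the side and the top. It follows that $U_1\cong K\times G_0$ and $U_0\cong K'\times G_0$, where $K'$ is the ball $(\partial K\times[0,1])\cup(K\times0)$.

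So $U_0$ and $U_1$ are cones on $U_0\cap U_1$, with apices over the centre of $K$. The walls meeting $\beta$ divide them into subcones. Define $U_1\to U_0$ by coning the identity. All other walls, apart from the exceptional one, miss both handles. This proves the assertion on signs.

Near a frontier point of $U_0$, both $Y(J)$ and $U_0$ are products with the cone normal to its support. Hence a component of a stratum which accumulates at this point also meets $Y(J)\setminus U_0$, where the atlases agree. By the cone structure, this covers all components meeting $U_0$, except the apex if it has rank 0. In that case $\alpha$ lies in an edge of $\Sigma$, and we choose the map to be a translation along this edge near the apex. Lemma 3.3(2) finishes the proof. ∎

Let $H$ be a wall of rank $k$, viewed as a cube complex with the labels of the walls crossing it. By 3-convexity of $X^{k-1}$, each component of the union of its cubes of rank $<k$ is a single cube, possibly a vertex. We call these components the *low cubes* of $H$. A *box* in a low cube is a face of it in which some of the coordinate intervals may be shortened to $[0,2/3]$. Its *centre* is the point where all its varying coordinates equal $1/2$.

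**5.3 Lemma.** *Identify the carrier of $H$ with $H\times[0,1]$, in either direction, and let $a\in\{0,2/3\}$. Let $E_0\subset E$ be finite subcomplexes of the subdivided wall, and suppose that*
$$J'=J\cup(E\times[a,1]),\qquad J\cap(E\times[a,1])=(E\times a)\cup(E_0\times[a,1]).$$
*Suppose that each nonempty intersection of $E$ with a low cube either lies in $E_0$ or is a box $b$ disjoint from $E_0$.*

*Then there is a morphism $Y(J')\to Y(J)$, equal to the identity outside the new handles, which is $k$-good for all walls, except $H$ when $a=0$. It consists of an isomorphism followed by pinches with disjoint supports, one for each box $b$. The pinch for $b$ has summand $Y(b\times1)$, and its point is $(\hbox{centre of }b,\ a+\eta)$.*

**Proof:** We pass from $J$ to $J'$ in three steps.

**Step 1.** For each box $b$, let $b_0\subset b$ be the product of the middle thirds of its coordinates. Attach $(b_0\times[a,1])\cup(b\times1)$.

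Let $U$ be the union of the handles of $b_0$ and its faces, taken in $H$. It is a product of intervals and a cone. So it is a cone with apex at the centre of $b$, and the walls divide it into subcones. The attachment removes $U\times(a+\eta)$ from $Y(J)$ and $U\times(1-\eta)$ from $Y(b\times1)$, and joins the remainders by the tube $\partial U\times[a+\eta,1-\eta]$.

Collapse the second remainder to the apex of $U\times(a+\eta)$. Map the rest of the tube homeomorphically onto the punctured cone, preserving the subcones. The apex has rank $k$, and the walls containing it are exactly those crossing $b$, all of rank $<k$. Conditions (g1) and (g2) follow.

This map is a pinch, with a translation as gluing germ, provided that $Y(b\times1)$ is isomorphic to a reflection sum. To check this, first collapse the shortened intervals of $b$ to $0$. These collapses are flat. In the remaining cube choose a direction of least rank. Collapse the cube in this direction onto the union of a facet and the edges parallel to the direction. These collapses are flat too. Repeating the operation in the facet, we arrive at a tree of edges of $\Sigma$, and Lemma 5.2 applies.

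**Step 2.** Fill in the prisms $b\times[a,1]$. The box $b$ collapses to $b_0$ along outer thirds. Multiply these collapses by the open cells of $(a,1)$, taking the edges first. All the cubes involved have rank $k$, so the resulting collapses are flat, and no wall is exceptional for them.

**Step 3.** Add $\beta\times[a,1]$ for the remaining cubes $\beta$ of $E$, in order of increasing dimension. Each prism is added by one or three elementary expansions in the last coordinate. They are flat since ${\rm rk}\,\beta\ge k$. The only exceptional wall is $H$, and only when $a=0$. ∎

*Domains and tiles.*

For a domain $Q$ we have $N(Q)=\{t_H\le\eta\hbox{ for all }H\notin{\cal W}(Q)\}$. Given domains $Q\subset Q'$, we call a morphism $Y(Q')\to Y(Q)$ *$k$-good* if it is $k$-good for ${\cal W}(Q)$ and all walls in ${\cal W}(Q')\setminus{\cal W}(Q)$ have rank $\le k$. *Good* means $d$-good. Whenever the condition on ranks holds, a $k$-good morphism exists: add the walls one at a time, using Lemma 5.3 with $a=0$ and $E_0=\emptyset$.

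The *chamber* of a vertex $w$ is the set where $|t_H-t_H(w)|\le1/2$ for all $H$. For $w\in Q$, the *tile* $T_w$ is the intersection of this chamber with $Y(Q)$. The tiles cover $Y(Q)$, and $T_w$ is nonempty exactly when some edge at $w$ leaves $Q$. By (g1), a good morphism maps the tile of a vertex into the tile of its gate.

## 6. Two approximation lemmas and the proof of Main Theorem.

**6.1 Lemma (Shrinking Lemma).** *For every domain $Q$ and every $\epsilon>0$ there is a good morphism $Y(Q')\to Y(Q)$ under which all tiles have images of diameter $<\epsilon$.*

**6.2 Lemma (Absorption Lemma).** *Let $p:Y(Q)\to Y$ be a morphism under which all tiles have images of diameter $<\epsilon$, and let $e$ be an elementary pinch with target $Y(Q)$. Then there is a good morphism $f:Y(Q')\to Y(Q)$ such that $pf$ $5\epsilon$-dominates $pe$.*

**Proof of Theorem 1.1 (assuming both lemmas):**

**Step 1.** We construct domains $\{1\}=Q_0\subset Q_1\subset\dots$ exhausting $\Sigma$, and good morphisms $f_{j,n}:Y(Q_n)\to Y(Q_j)$ forming a saturated sequence. We also arrange that
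$$\hbox{diam}\,f_{j,n}(T_w)<1/n\quad\hbox{for all }j<n\hbox{ and all tiles }T_w\hbox{ of }Y(Q_n).\tag{$**$}$$

Once $Q_j$ is chosen, list the elementary pinches at the points of a countable set dense in each stratum of $Y(Q_j)$, one for each type. By (p1) and small slides, it suffices to check saturation for these. Schedule every listed pinch for infinitely many later stages.

At stage $n$, let $e$ be the scheduled pinch, with target $Y(Q_j)$, $j<n$. Apply Lemma 3.5 to $f_{j,n}$ and $e$, and then Lemma 6.2 with $p=f_{j,n}$. This gives a good morphism $f$ such that $f_{j,n}f$ $(6/n)$-dominates $e$. Next enlarge the domain so that it contains the ball of radius $n$. Finally apply Lemma 6.1 to obtain $Q_{n+1}$ satisfying $(**)$. The last two operations preserve domination. At stage 0 we perform only these two.

By Proposition 3.7, the limit $M$ of this sequence is homeomorphic to ${\cal X}^r(X)$.

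**Step 2.** Let $\cal R$ be the compact space of sequences $(w_n)$ such that $w_n$ is a vertex of $Q_n$ with nonempty tile, and is the gate of $w_{n+1}$.

By $(**)$, exactly one thread passes through all the tiles $T_{w_n}$. This defines a continuous map $\mu:{\cal R}\to M$, which is onto by König's lemma.

The vertices $w_n$ also lie, in order, on a geodesic edge ray from $1$, and they tend to infinity. This defines a continuous map $\pi$ from $\cal R$ to the Gromov boundary of $W_L$. It is onto as well. Indeed, the far vertices of any geodesic ray have an eventually constant gate in $Q_n$, and by hyperbolicity these gates stay near the ray.

It remains to show that $\mu$ and $\pi$ have the same fibres. We prove that each of them identifies $(w_n)$ with $(w_n')$ exactly when $w_n$ and $w_n'$ lie in a common cube for every $n$.

Suppose that this condition holds. Then $\pi$ clearly identifies the sequences. Fix $n$, and take the centre of the cube spanned by $w_m,w_m'$ for some large $m$. Keep its ${\cal W}(Q_n)$-coordinates, truncate at $\eta$ the coordinates of the walls bounding $Q_n$, and set the others to $0$. The result is a point of $T_{w_n}\cap T_{w_n'}$. So these tiles intersect for all $n$, and by $(**)$ the map $\mu$ identifies the sequences.

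Conversely, if $\mu$ identifies them, then the chambers of $w_n$ and $w_n'$ meet, so these vertices lie in a common cube.

Finally, suppose that $\pi$ identifies them, but that some $w_n,w_n'$ lie in no common cube. Then two disjoint walls separate $w_n$ from $w_n'$, and hence separate the tails of the two rays. These tails fellow travel, so they stay within a bounded distance of both carriers. Of the walls separating two distant vertices on one tail, all but boundedly many then cross both carriers. A carrier is a coset of a vertex star, so this contradicts Lemma 4.1.

Thus $M$ and $\partial_\infty(W_L,S_L)$ are the same quotient of $\cal R$. ∎

**Proof of Corollary 1.2:** Przytycki and Świątkowski ([PS], Proposition 2.13) subdivide any simplicial complex $K$ of dimension $\le3$, simplex by simplex and by a fixed rule, into a flag complex $K^\#$ without empty squares.

Let $K$ be the barycentric subdivision of a triangulation of $X$, and put $L=K^\#$. Each $X^k$ is full in $K$, so the double of $K$ along $X^k$ is a simplicial complex. Its subdivision is the double of $L$ along $X^k$. Since this is simplicial, $X^k$ is full in $L$. If a vertex outside $X^k$ had two nonadjacent neighbours in $X^k$, they would form an empty square with this vertex and its mirror image. Hence $X^k$ is 3-convex, and Theorem 1.1 applies.

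The number of vertices of $L$, which is the rank of the abelianization of $W_L$, can be made arbitrarily large. The last assertion follows from Theorem 1.1 of [DLMR]: if $K$ has dimension $\le3$ and $n\ge4$ vertices, then $W_{K^\#}$ is a convex cocompact reflection group of ${\bf H}^n$. ∎

## 7. The proof of Shrinking Lemma.

*Pressing tiles against a wall.*

For a $k$-system $\rho$, put $G_\rho=\Sigma^k\cap\bigcap_{H\in\rho}H$.

**7.1 Lemma.** *Let $Q$ be a domain, $\rho\subset{\cal W}(Q)$ a $k$-system, and $U$ a neighbourhood of $G_\rho\cap Y(Q)$ in $Y(Q)$. Then some $k$-good morphism $Y(Q'')\to Y(Q)$ maps into $U$ every tile which meets $G_\rho$.*

**Proof:** Suppose that a component of $\rho$ meets a domain obtained from $Q$ by adding walls of rank $\le k$. Passing to gates shows that it meets $Q$. So only finitely many components $C$ matter. They are separated from one another by walls of rank $>k$ crossing $Q$. A $k$-good morphism therefore takes points of $G_\rho\cap C$ into $G_\rho\cap C$, and it takes tiles into tiles. Hence the components can be treated one after another, and we consider a single one.

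Choose $C'=E'\times[0,1]^\rho$ and $Q'$ as in Lemma 4.2. Apply that lemma again to get $C''=E''\times[0,1]^\rho$ containing all edges of $C$ which meet $C'$. Put
$$Q''=Q'\cup C'',\qquad J=Q'\cup\big(E''\times[1/3,2/3]^\rho\big).$$
Then $Q''$ is a domain. If a tile $T_w$ of $Y(Q'')$ meets $G_\rho\cap C$, then $w\in C''$ and some edge of $C$ at $w$ leaves $C''$. In particular, $w\notin Q'$. We construct the required morphism as a composition
$$Y(Q'')\xrightarrow{\ \chi\ }Y(J)\xrightarrow{\ \varphi\ }Y(Q')\xrightarrow{\ \psi\ }Y(Q')\xrightarrow{\ f_0\ }Y(Q),$$
where $f_0$ is any $k$-good morphism.

To get $\chi$, expand $J$ to $Q''$. If $\rho$ has a wall of rank $<k$, first widen its interval to $[0,1]$. All the added cubes have rank $k$, so these expansions are flat, and no wall is exceptional. Then widen the interval of the wall of rank $k$, applying Lemma 5.3 on both sides with $a=2/3$. The assumption on low cubes holds by Lemma 4.2(1). Thus $\chi$ is $k$-good for all walls, and it keeps each tile inside its chamber.

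To get $\varphi$, collapse $E''$ onto $E'$ one wall at a time, and multiply these collapses by the faces of $[1/3,2/3]^\rho$. Again all the cubes involved have rank $k$. Lemma 5.2 gives an isomorphism $\varphi$ which preserves the signs of the walls crossing $Q'$ and is the identity on $Y(J)\cap Y(Q')$.

Let $Z$ be the compact union of the sets $\varphi\chi(T_w)$, over the tiles meeting $G_\rho\cap C$. The chambers of these vertices $w$ miss $N(Q')$. Hence $Z$ lies in the handles of the cubes of $J$ not in $Q'$. By injectivity of $\varphi$, it also misses $Y(J)$. Consequently, on $Z$:

- the coordinates of the walls of $\rho$ lie in $[1/3-\eta,2/3+\eta]$;
- if $H$ does not cross $C$, then $t_H$ is within $\eta$ of its value on $C$;
- if $H$ crosses neither $C$ nor $Q'$, then $t_H<\eta$, because a point of $Y(Q')$ with $t_H=\eta$ belongs to $Y(J)$.

So a reparametrization preserving $Y(Q')$ and all signs can move $Z$ arbitrarily close to $G_\rho\cap C\cap Y(Q')$. Choose one, $\psi$, with $\psi(Z)\subset f_0^{-1}(U)$. ∎

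*Shrinking within one stratum.*

**7.2 Lemma.** *For every domain $Q$, every $k\ge0$ and every $\delta>0$ there is a $k$-good morphism $f:Y(Q')\to Y(Q)$ with the following property. For each tile $T_w$, the set $f(T_w)\cap\Sigma^k$ has diameter $<\delta$ or lies within $\delta$ of $Y(Q)\cap\Sigma^{k-1}$.*

**Proof:** Let $\cal W$ consist of ${\cal W}(Q)$ and the walls of rank $\le k$ which bound $Q$. Let $Q_1$ be the domain with ${\cal W}(Q_1)=\cal W$. Let $B\subset Q_1$ be defined by $t_H\le2/3$ for the added walls, and put $Y=Y(B)$ and $Y^j=Y\cap\Sigma^j$. Rescaling the added coordinates identifies $Y$ with $Y(Q)$, so we work in $Y$. The *range* of $t_H$ is $[0,1]$ for $H\in{\cal W}(Q)$, and $[0,2/3+\eta]$ for the added walls.

Lemma 5.3 with $a=2/3$ gives a morphism $g:Y(Q_1)\to Y$ which is $k$-good for $\cal W$. To *refine* $g$ means to precompose it with a $k$-good morphism. We call the images of tiles in $Y$ *pieces*. After a refinement, each new piece lies in an old one. Each piece lies in a closed half-space of every wall of $\cal W$.

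**Step 1.** We claim that, given a $k$-system $\rho\subset\cal W$ and a neighbourhood $U$ of $G_\rho\cap Y$, we can refine $g$ so that every piece meeting some smaller neighbourhood $U'$ lies in $U$.

By (g2), $G_\rho$ misses the set $\Pi$ of $g$ and of all its refinements. So a piece meets $G_\rho$ only if its tile does. By Lemma 7.1 we can put all such pieces into $U$. Take for $U'$ a neighbourhood missing the remaining pieces. The conclusion persists under further refinements.

**Step 2.** Let $V\subset Y^k$ be the set where every coordinate of rank $k$ from $\cal W$ is at an end of its range. Divide $V$ into finitely many disjoint compact sets $V_\xi$, according to the values $\xi$ of all coordinates of rank $\ge k$.

If none of these values is $2/3+\eta$, then $V_\xi\subset Y^{k-1}$. Otherwise the coordinates varying on $V_\xi$ belong to a low cube of a wall of rank $k$. In this case $V_\xi$ is the product of their ranges, and all its points have rank $k$. We construct a sign preserving automorphism $\Theta$ of $Y$ which makes each set of the second kind as small as we wish.

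Give $Y$ the cubical structure induced from $\Sigma$ and cut along the walls. The set $V_\xi$ collapses to its centre, one coordinate at a time. In each elementary collapse $(\alpha,\beta)$, the cell $\alpha$ is the product of $\beta$ and half of a range, with $\beta$ at the end remote from $1/2$.

The open star of $\beta$ has the form ${\rm int}\,\beta\times{\bf R}^j\times O$, where $O$ is an open cone. Here ${\bf R}^j$ carries the coordinates of the walls containing $\beta$, and all signs depend only on this factor. The direction of $\alpha$ is a ray in $O$ with the same rank as the apex. By Lemma 2.1, $O\cong{\bf R}\times O'$, with this ray as a half-axis.

A compactly supported push in this ${\bf R}$-coordinate moves $\alpha$ into any prescribed neighbourhood of its remaining faces. It preserves signs, and it is an automorphism by Lemma 3.3(2). Choose these pushes in reverse order, starting from a small neighbourhood of the centre, and with supports near $V_\xi$. Their composition over all $\xi$ is $\Theta$.

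Fix $\Theta$ so that these sets $\Theta(V_\xi)$ have diameter $<\delta/2$. Since $\Theta$ preserves $Y^{k-1}$, it now suffices to find a refinement and a sign preserving reparametrization $\Psi$ of $Y$ with the following property. For each piece $P$, the set $\Psi(P\cap Y^k)$ is as small as we wish, or as close as we wish to a single $V_\xi$.

**Step 3.** Fix a large integer $n$. Let $M$ be the intersection of $Y^k$ with the union of the walls of rank $k$ in $\cal W$.

Consider $H\in\cal W$ of rank $<k$. The set $M\cap H$ is a finite union of sets $G_\rho\cap Y$. Repeated use of Step 1 gives a refinement and numbers $1/6>\delta_1>\dots>\delta_n>0$ such that
$$\hbox{every piece meeting }M\cap\{|t_H-1/2|\le\delta_{i+1}\}\hbox{ lies in }\{|t_H-1/2|<\delta_i\}.\tag{$+$}$$
The points $1/2\pm\delta_i$ cut each half of the range into $n+1$ intervals. By $(+)$, the values of $t_H$ on any $P\cap M$ lie in two consecutive intervals. Choose a reparametrization $\psi_H$ of the range, fixing $1/2$, which makes all these intervals shorter than $1/n$. Then $\psi_Ht_H$ oscillates by at most $2/n$ on each $P\cap M$.

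Do this for all walls of rank $<k$ in $\cal W$. By compactness, there is $\delta'\in(0,1/6)$ such that all these oscillations are less than $3/n$ on each $P\cap M'$, where
$$M'=\{y\in Y^k:|t_H(y)-1/2|\le\delta'\hbox{ for some }H\in{\cal W}\hbox{ of rank }k\}.$$
This too persists under refinement.

**Step 4.** For each $H\in\cal W$ of rank $k$, repeat the construction of Step 3 with $Y^k$ in place of $M$ and with $\delta_1=\delta'$. Let $\Psi$ be given by all the functions $\psi_H$, and let $P$ be a piece. On $\Psi(P\cap Y^k)$ the coordinates of rank $>k$ are constant, and those of rank $k$ oscillate by at most $2/n$.

Suppose that $P\cap Y^k$ meets $\{|t_H-1/2|\le\delta_2\}$ for some $H\in\cal W$ of rank $k$, where $\delta_2$ is the number chosen for $H$. Then $P\cap Y^k\subset M'$. So all coordinates oscillate by less than $3/n$ on $\Psi(P\cap Y^k)$.

Otherwise, on $\Psi(P\cap Y^k)$ every coordinate of rank $k$ from $\cal W$ is within $2/n$ of a fixed end of its range. By compactness, for large $n$ this set is as close as we wish to a single $V_\xi$.

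Thus $f=\Theta\Psi g$ is as required when $n$ is large. ∎

**Proof of Lemma 6.1:** We show by induction on $k$ that some good morphism $f$ satisfies ${\rm diam}\,f(T_w\cap\Sigma^k)<\epsilon$ for all tiles. For $k=-1$ there is nothing to prove, and the case $k=d$ is the lemma.

Let $f_1:Y(Q_1)\to Y(Q)$ serve for $k-1$. By compactness, there is $\delta>0$ such that $f_1$ maps the following sets to sets of diameter $<\epsilon$:

- every set of diameter $<\delta$;
- the part of any tile lying within $\delta$ of $Y(Q_1)\cap\Sigma^{k-1}$.

Take $f_2$ from Lemma 7.2, applied to $Q_1$, $k$ and $\delta$. For each tile $T_w$, the set $f_2(T_w\cap\Sigma^k)$ lies in $f_2(T_w)\cap\Sigma^k$ and in a tile of $Y(Q_1)$. Hence $f_1f_2$ serves for $k$. ∎

## 8. The proof of Absorption Lemma.

Let $y$ be the point of the pinch $e$, and $k$ its rank. We use two kinds of modification of the data.

- We may compose $e$ with a slide along a path in a tile. This changes $pe$ by less than $\epsilon$.
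- Given a good morphism $f_1:Y(Q_1)\to Y(Q)$ with $y\notin\Pi(f_1)$, we may replace $Q$ by $Q_1$, $p$ by $pf_1$, and $e$ by its pullback. By (p3) this causes no error, and the assumption on tiles is preserved.

**Step 1.** We arrange that the support of $y$ is crossed by a wall of rank $k$ which bounds $Q$.

Some wall $H$ of rank $k$ crosses the support. Suppose that it crosses $Q$. Slide $y$ onto $H$ by changing $t_H$ alone. Let $C$ be the component of the $k$-system $\{H\}$ containing $y$. Take $C'$ and $Q'$ from Lemma 4.2, and a $k$-good morphism $f_1:Y(Q')\to Y(Q)$.

By (g2), $y\notin\Pi(f_1)$. Its preimage has the same rank and the same signs for ${\cal W}(Q)$, so it lies in $C$. Its support has an edge which leaves $C'$, and this edge has rank $k$ by Lemma 4.2(1). We pass to the pullback.

**Step 2.** Now let $H$ be a wall of rank $k$ which bounds $Q$ and crosses the support of $y$. Let $v$ be its label, and let $y\in T_w$. Raise $t_H(y)$ to $\eta$, and then move the other coordinates linearly to their values at $w$. This path stays in $T_w$ and in the stratum of rank $k$. We slide $y$ along it, to the point $q$ where the edge $[w,wv]$ meets $Y(Q)$.

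If $k\ge1$, then $v$ has a neighbour $s$ of rank $\le k$ in $L$. If $ws\notin Q$, add to $Q$ the wall dual to $[w,ws]$, using Lemma 5.3. The resulting morphism is the identity near $q$, and we pass to the pullback. So we may assume that $ws\in Q$. Let $q'$ be the point where $[ws,wsv]$ meets $Y(Q)$.

**Step 3.** Add the wall $H$ to $Q$, and let $f$ be the morphism given by Lemma 5.3. For each box, $f$ factors through the pinch of that box. It therefore suffices to slide $e$ to a position in which one of these pinches dominates it, with an arbitrarily small error.

If $k=0$, the box at $w$ is a point, and its pinch is elementary with point $q$. There is only one type at $q$, so we are done.

Let $k\ge1$, and suppose that the box $b$ at $w$ or at $ws$ has positive dimension. Slide $y$, within $T_w\cup T_{ws}$, to the corresponding pinch point. The reflection of $W_L$ in a wall crossing $b$ is an automorphism of the summand $Y(b\times1)$. It fixes the gluing point, and its germ there is a flip. We can thus apply (p2) both to the original gluing germ and to its composition with this reflection. The pinch of $b$ then dominates elementary pinches of both types, and in particular $e$.

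In the remaining case both boxes are points, and their pinches are elementary, with points $q$ and $q'$. Their types are given by the charts induced by $w^{-1}$ and $(ws)^{-1}$. After rescaling the coordinate along $[w,ws]$, each chart extends along the segment $[q,q']$ beyond its midpoint. At the midpoint the two charts differ by the reflection in the wall dual to $[w,ws]$, which is a flip.

The segment $[q,q']$ has constant rank $k$. By Lemma 3.3(1), sliding along it takes the type opposite to that of the first pinch to the type of the second. So either $e$ has the type of the first pinch, or it acquires the type of the second after this slide.

The slides in the three steps change $pe$ by less than $\epsilon$, $\epsilon$ and $2\epsilon$, respectively. The remaining error is arbitrarily small. This proves Lemma 6.2, and completes the proof of Theorem 1.1. ∎

## References

[Ak] E. Akin, *Manifold phenomena in the theory of polyhedra*, Trans. Amer. Math. Soc. 143 (1969), 413–473.

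[Ar] M. A. Armstrong, *Transversality for polyhedra*, Ann. of Math. 86 (1967), 172–191.

[BK] A. Bartoš, W. Kubiś, *Hereditarily indecomposable continua as generic mathematical structures*, arXiv:2208.06886.

[Br] M. Brown, *Some applications of an approximation theorem for inverse limits*, Proc. Amer. Math. Soc. 11 (1960), 478–481.

[D] M. W. Davis, The Geometry and Topology of Coxeter Groups, Princeton University Press, 2008.

[Dav] R. J. Daverman, Decompositions of Manifolds, Academic Press, 1986.

[DLMR] S. Douba, G.-S. Lee, L. Marquis, L. Ruffoni, *Convex cocompact groups with three-dimensional limit sets*, arXiv:2604.00466.

[Dr] A. N. Dranishnikov, *On the virtual cohomological dimensions of Coxeter groups*, Proc. Amer. Math. Soc. 125 (1997), 1885–1891.

[Fi] H. Fischer, *Boundaries of right-angled Coxeter groups with manifold nerves*, Topology 42 (2003), 423–446.

[HS] N. Hoda, J. Świątkowski, *Trees of graphs as boundaries of hyperbolic groups*, arXiv:2312.15827.

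[HW] F. Haglund, D. T. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008), 1551–1620.

[JS] T. Januszkiewicz, J. Świątkowski, *Hyperbolic Coxeter groups of large dimension*, Comment. Math. Helv. 78 (2003), 555–583.

[PS] P. Przytycki, J. Świątkowski, *Flag-no-square triangulations and Gromov boundaries in dimension 3*, Groups Geom. Dyn. 3 (2009), 453–468.

[RS] C. P. Rourke, B. J. Sanderson, Introduction to Piecewise-Linear Topology, Springer, 1972.

[Sierp] J. Świątkowski, *Right-angled Coxeter groups with $n$-dimensional Sierpiński compacta as boundaries*, arXiv:1603.02152.

[Tr-gr] J. Świątkowski, *Reflection trees of graphs as boundaries of Coxeter groups*, Algebr. Geom. Topol. 21 (2021), 351–420; numbering as in arXiv:1905.07602.

[Tr-metr] J. Świątkowski, *Trees of metric compacta and trees of manifolds*, Geom. Topol. 24 (2020), 533–592.

[Tr-mfld] J. Świątkowski, *Trees of manifolds as boundaries of spaces and groups*, Geom. Topol. 24 (2020), 593–622.
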